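# A sharp radialization theorem for morphisms of Berkovich curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temkin proved that a finite morphism of Berkovich curves is radial around every large enough skeleton. We describe the smallest radializing enlargement of a given skeleton and prove a sharp bound, of Riemann–Hurwitz type, on its number of new ends. For a cover $Y\to X$ of proper curves of degree $d$, the bound is at most $2g_Y\log_pd+2d/(p-1)$. It holds in both equal and mixed characteristic, and it is attained over every ground field.

## 1. Introduction

Let $k$ be a complete, algebraically closed, non-trivially valued non-archimedean field whose residue field $\tilde k$ has characteristic $p>0$. A *curve* is a compact connected separated quasi-smooth strictly $k$-analytic curve.

Throughout, $f\colon Y\to X$ is a finite generically étale morphism of curves, of degree $d$, and $R$ is the divisor of $df$. Inseparable morphisms reduce to this case by splitting off a power of Frobenius [T, Lemma 3.1.4 and §3.2.4].

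A finite map of open unit discs is *radial* if the radius of the image of a point depends only on the radius of the point. The resulting function is its *profile*. A *skeleton of $f$* is a pair of skeleta $(\Gamma_Y,\Gamma_X)$ with $\Gamma_Y=f^{-1}(\Gamma_X)\supseteq\operatorname{supp}R$.

More generally, call a skeleton $S$ of $Y$ *admissible* if it contains $\operatorname{supp}R$ and $f$ maps each component of $Y\setminus S$ onto an open disc. Call it *radializing* if, in addition, these maps of discs are radial, with profile $\varphi_y$ depending only on the point $y\in S$ at which the disc is attached. In that case all the multiplicity loci $N_{f,\ge m}$ are radial sets around $S$.

### Previous results

Temkin [T, Theorems 3.4.11, 3.5.2 and 4.5.2] proved that $f$ has a radializing skeleton, that $\varphi_y$ is piecewise monomial in $y$, and that $\varphi_y$ is the Herbrand function of $\mathcal H(y)/\mathcal H(f(y))$. He also showed that a skeleton of $f$ need not be radializing. His radializing skeleton comes from the Galois closure of $f$, whose degree can be $d!$.

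The closest later results are the following.

* Cubides Kovacsics–Poineau [CP] and Welliaveetil [W] extended radiality to definable sets, and [W] extended it to families.
* Bojković [Bo] proved harmonicity formulas for the breaks of $\varphi_y$ at a point $y$.
* For étale $f$ in characteristic zero, Baldassarri–Bojković [BB] proved that a skeleton is radializing if and only if it controls the connection $f_*(\mathcal O_Y,d)$.
* Poineau–Pulita [PP] bounded controlling graphs of connections in characteristic zero. For rank $d$ on a proper curve $X$ of positive genus, their bound for the first of the $d$ radii is $4(g_X-1)d\max(d-1,2)$ additional edges. Their bounds for the other radii are less explicit.

Together, [BB] and [PP] give quantitative information for étale covers in characteristic zero. To my knowledge no sharp bound was known, and in characteristic $p$ no explicit bound was known beyond what the Galois closure gives.

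### New results

Let $p^n\le d$ be the largest inseparable degree of the residue extension $\widetilde{\mathcal H}(y)/\widetilde{\mathcal H}(f(y))$, over all points $y$ of type 2. We write $n=n(f)$. Put $\varepsilon=2$ if $\operatorname{char}k=2$, and $\varepsilon=1$ otherwise. For proper curves define

$$
B(f)=\sum_{j=1}^{n}\left\lfloor\frac1\varepsilon\Big(2g_Y-2-\frac d{p^j}(2g_X-2)\Big)\right\rfloor\ \le\ 2g_Y\log_pd+\frac{2d}{p-1}.\tag{1}
$$

For curves with boundary, $B(f)$ includes an explicit boundary term; see (5). In §3 we attach to each type 2 point $y$, and to each exponent $q$ occurring in $\varphi_y$, a rational pluricanonical form $\eta_{y,q}$ on the residue curve at $y$.

**Theorem A.** *Let $S$ be an admissible skeleton of $Y$. There is a set $Z\subset Y\setminus S$ of at most $B(f)$ points of type 2 with the following properties.*

1. *A skeleton $S'\supseteq S$ is radializing if and only if $Z\subset S'$.*
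2. *The component of $Y\setminus S$ attached at $y$ in the direction $v$ meets $Z$ if and only if $\eta_{y,q}$ vanishes at $v$ for some exponent $q$ of $\varphi_y$.*

*In particular, every skeleton $(\Gamma_Y,\Gamma_X)$ of $f$ has a smallest radializing enlargement. It is obtained by attaching at most $B(f)$ segments to $\Gamma_X$ and taking the preimage.*

Call $f$ *extremal* if, for some skeleton of $f$, this enlargement has exactly $B(f)$ new ends in $X$.

**Theorem B.** *Let $n\ge1$.*

1. *Over every $k$ there is an extremal rational function of degree $d=p^n$ with $n(f)=n$. Hence the largest number of new ends needed by a separable rational function of this degree is exactly $\frac2\varepsilon\big(\frac{d-1}{p-1}-n\big)$.*
2. *Let $p$ be odd and let $Y$ be any proper curve of genus $g$ with good reduction. Let $e\ge2g+3$, or let $e\ge1$ if $g=0$. There is an extremal $f\colon Y\to\mathbf P^1$ of degree $ep^n$ with $n(f)=n$.*
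3. *Let $p$ be odd and $e\ge3$. The same conclusion holds for some smooth plane curve $Y$ of degree $e$. Consequently no bound of the form $O(g_Y+d)$ is valid: the logarithm in (1) is necessary.*
4. *Let $p$ be odd, let $X$ be any proper curve, and let $c<1$. There are a cover $f\colon Y\to X$ with $n(f)=n$ and a skeleton of $f$ that needs more than $cB(f)$ new ends in $X$.*

We also bound the rest of the combinatorial description. Call a point of a skeleton *ordinary* if it has valence two and genus zero and is not in $\partial Y$. The functions $\delta_N$ are defined in §3 and the integers $D_N$ in (4). For proper curves, $D_N=N(2g_Y-2)-d(2g_X-2)$.

**Theorem C.** *One has $\varphi_y(r)=\max_{0\le j\le n}\delta_{p^j}(y)\,r^{p^j}$, with $\delta_{p^n}=1$.*

*Let $S$ be an admissible skeleton with $\ell$ ends, not reduced to a point. Then $\log(\delta_N/\delta_1)$ is convex along $S$ at every ordinary point, and affine near all but at most $D_N+(N-1)\ell$ of them.*

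*If $Y$ is proper and $d\ge2$, there is a radializing skeleton of $Y$ with $O(d+g_Y\log d)$ ends and $O(d^2+g_Yd\log d)$ edges, such that every $\delta_{p^j}$ is monomial on every edge. The implied constants are absolute.*

We do not claim that (1) is attained for every choice of $(g_X,g_Y,d,n)$. For instance, no new ends are needed when $d=p$ [T, Theorem 3.4.7]. Nor do we claim that the edge count in Theorem C is optimal.

### Method and credits

A non-radial disc contains zeros of a Hasse derivative of $f$ of some order $p^j$. We show that such zeros come in groups of $\varepsilon p^j$, and that a Riemann–Hurwitz inequality bounds their total number. The proof uses neither Galois closures nor Temkin's radialization theorem.

Several ingredients have precedents. Divided derivatives are used to test radiality in [BB]. The expressions $W_i$ in Lemma 4 are those of Faber's auxiliary polynomial [F]. The function $\delta_1$ is the different of [CTT], and the $\delta_N$ are analogues of the indices of inseparability of Fried and Heiermann [H]. The forms $\eta_{y,q}$ are related to those of [BT], and their degree formula is a version of the harmonicity in [Bo]. Counting ends by a Laplacian is the strategy of [PP].

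## 2. Standard facts

We use the following consequences of semistable reduction; see [BPR], [CTT, §3] and [D]. Radii of discs lie in $|k^\times|$.

**(F1)** Let $y$ be of type 2. The local ring $\mathcal O_y$ is a field, dense in $\mathcal H(y)$. The field $\widetilde{\mathcal H}(y)$ is the function field of a smooth projective curve $C_y$, of genus $g(y)$. The directions at $y$ form a cofinite subset of $C_y(\tilde k)$. We call the remaining points *missing*; they occur only if $y\in\partial Y$.

For $c\in\mathcal O_y$ with $|c|_y\le1$, write $\bar c$ for its residue. For $c\neq0$, write $\tilde c$ for the residue of $c/\lambda$, where $\lambda\in k$ and $|\lambda|=|c|_y$. It is defined up to a constant. A *parameter* at $y$ is an element $t\in\mathcal O_y$ with $|t|_y=1$ and $d\bar t\ne0$.

**(F2)** If $\bar t$ is a uniformizer at a direction $v$, then $t$ identifies a small annulus in that direction with $\{\rho_0<|t|<1\}$. Let $y_\rho$ be the point of radius $\rho$ on its skeleton. It lies at distance $-\log\rho$ from $y$. For $0\ne c\in\mathcal O_y$ and $\rho$ near 1,
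$$|c|_{y_\rho}=|c|_y\,\rho^{\operatorname{ord}_v\tilde c}.$$

**(F3)** Fix a parameter $t$ and finitely many $c\in\mathcal O_y$. All but finitely many directions at $y$ are open discs $E$ with the following properties. These functions are analytic on $E$, each $|c|$ is identically $|c|_y$ on $E$, and for $a\in E(k)$ the function $t-t(a)$ maps $E$ isomorphically onto the open unit disc.

**(F4)** A skeleton remains a skeleton if we add the path to a point of type 1 or 2. It also remains one if we *prune* it, that is, remove a terminal edge whose end has genus zero and is not in $\partial Y$, while keeping a type 2 vertex. Every skeleton of $Y$ lies in $\Gamma_Y$ for some skeleton of $f$. If all vertices of a skeleton are of type 2, then $\sum_y(2g(y)-2+\operatorname{val}y)=2g_Y-2$, where $g_Y=h^1(Y)+\sum_yg(y)$.

**(F5)** The image of an open disc under $f$ is either an open disc or all of $X=\mathbf P^1$ [T, Remark 3.2.3]. In the first case the map of discs is finite, since it is given by a bounded series with finitely many zeros.

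A parameter $t$ defines Hasse derivatives $\partial_t^{[i]}$ on $\mathcal O_y$ and a Taylor homomorphism
$$\tau_t\colon\mathcal O_y\to\mathcal O_y[[u]],\qquad\tau_t(c)=\sum_{i\ge0}\partial_t^{[i]}c\;u^i,\qquad\tau_t(t)=t+u.$$
They satisfy $\partial^{[i]}\partial^{[l]}=\binom{i+l}{i}\partial^{[i+l]}$.

**Lemma 1.** *One has $|\partial_t^{[i]}c|_y\le|c|_y$. The operator induced on the residue field is the Hasse derivative with respect to $\bar t$.*

*Proof.* Apply (F3) to $c$ and $\partial_t^{[i]}c$. The inequality is then Cauchy's estimate on $E$. Thus $\tau_t$ induces a $\tilde k$-homomorphism $\tilde k(C_y)\to\tilde k(C_y)[[u]]$ that is the identity modulo $u$ and sends $\bar t$ to $\bar t+u$. There is only one such homomorphism, because $\tilde k(C_y)/\tilde k(\bar t)$ is separable. ∎

## 3. Jets and pluricanonical forms

Let $y\in Y$ be of type 2. Choose parameters $t$ at $y$ and $s$ at $f(y)$, and write
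$$F(u)=\tau_t(f^*s)-f^*s=\sum_{i\ge1}c_iu^i.$$
Then $|c_i|_y\le1$, and $c_1\ne0$ because $f$ is generically étale. Put
$$\delta_N(y)=\max_{1\le i\le N}|c_i|_y,\qquad\theta_N=\log(\delta_N/\delta_1).$$

Call $q$ a *record* at $y$ if $|c_q|_y>|c_i|_y$ for all $1\le i<q$. In particular, 1 is a record. For a record $q$ put
$$\eta_{y,q}=(\tilde c_q/\tilde c_1)\,(d\bar t)^{\otimes(q-1)}.$$
This is a nonzero rational section of $\Omega_{C_y}^{\otimes(q-1)}$, so
$$\sum_{v\in C_y(\tilde k)}\operatorname{ord}_v\eta_{y,q}=(q-1)(2g(y)-2).\tag{2}$$

**Lemma 2.**

1. *The numbers $\delta_N(y)$, the records, and the forms $\eta_{y,q}$ up to a constant do not depend on $t$ and $s$.*
2. *Every record $q$ is a power of $p$, and $\tilde c_q$ is an $\varepsilon q$-th power in $\tilde k(C_y)$.*
3. *One has $\delta_{p^n}(y)=1$. Hence every record is at most $p^n$.*

*Proof.* (1) Let $t',s'$ be other parameters, giving $F'=\sum c_i'u^i$. The chain rule gives $F'(\alpha(u))=\beta(F(u))$, where
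$$\alpha(u)=\sum_{i\ge1}\partial_t^{[i]}t'\;u^i,\qquad\beta(u)=\sum_{i\ge1}f^*(\partial_s^{[i]}s')\,u^i.$$
By Lemma 1 these series have coefficients of absolute value at most 1, and their linear coefficients $\alpha_1,\beta_1$ have absolute value 1.

Compare coefficients of $u^N$. The difference $c'_N\alpha_1^N-\beta_1c_N$ is a combination of the $c_i$ and $c_i'$ with $i<N$, with coefficients of absolute value at most 1. By induction $\delta_N$ is independent of the choices, and so are the records. If $q$ is a record, then $c_q'\alpha_1^q/(\beta_1c_q)$ has residue 1. Since $c_1'\alpha_1=\beta_1c_1$ and $\bar\alpha_1=d\bar t'/d\bar t$, the form is unchanged.

(2) If $N$ is not a power of $p$, then $\binom Ni$ is prime to $p$ for some $0<i<N$. The identity $\binom Nic_N=\partial^{[N-i]}c_i$ gives $|c_N|\le|c_i|$, so $N$ is not a record.

If $q$ is a record and $0<i<q$, then
$$|\partial^{[i]}c_q|=|\partial^{[q]}c_i|\le|c_i|<|c_q|.$$
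So $\partial^{[i]}\tilde c_q=0$ for $0<i<q$. In $\tilde k(C_y)$ we have $\partial^{[p^l]}(w^{p^l})=(dw/d\bar t)^{p^l}$, and $dw=0$ only if $w$ is a $p$-th power. By induction on $l$, $\tilde c_q$ is a $q$-th power. If $\operatorname{char}k=2$, then also $\partial^{[q]}c_q=\binom{2q}qc_{2q}=0$, and the induction goes one step further.

(3) Write $\overline{f^*s}=w^{p^l}$ with $dw\neq0$. Since $\bar s$ is a separating element, $p^l$ is the inseparable degree of the residue extension at $y$. Thus $l\le n$. Finally, $\bar c_{p^l}=(dw/d\bar t)^{p^l}\ne0$. ∎

Let $q_N(y)$ be the largest record at $y$ that is at most $N$. Write $\partial_v$ for the outgoing slope in a direction $v$.

**Lemma 3.** *On every segment of $Y$ with endpoints of type 2, $\log\delta_N$ extends to a continuous piecewise affine function. Its slopes are integers, and it has finitely many breaks, all of type 2. If $v$ is a direction at $y$ and $q=q_N(y)$, then*
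$$\partial_v\theta_N\ge1-q-\operatorname{ord}_v\eta_{y,q},\tag{3}$$
*with equality if $q=N$.*

*Proof.* Choose $\bar t$ and $\bar s$ to be uniformizers at $v$ and at its image. Put $n_v=\operatorname{ord}_v\overline{f^*s}$. For $\gamma\in k$ with $|\gamma|=\rho$ near 1, the elements $t/\gamma$ and $s/\gamma^{n_v}$ are parameters at $y_\rho$ and $f(y_\rho)$. By (F2),
$$\delta_N(y_\rho)=\max_{i\le N,\ c_i\ne0}|c_i|_y\,\rho^{\,i+\operatorname{ord}_v\tilde c_i-n_v}.$$
So $\log\delta_N$ is affine on an initial segment in the direction $v$, including the point $y$. The term $i=q$ attains the maximum at $\rho=1$, and it is the only such term if $q=N$. Dividing by the term $i=1$ gives (3) and the case of equality.

For the first assertion, by (F4) it suffices to treat an edge of a skeleton of $f$ with endpoints of type 2. There $f$ is a finite map of open annuli, given by a Laurent series $h$ without zeros. At the point of radius $\rho$,
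$$\delta_N=\max_{1\le i\le N}|h^{[i]}|_\rho\,\rho^i/|h|_\rho.$$
This is piecewise $|k^\times|$-monomial on compact subintervals of the open edge. By the previous paragraph it is monomial near both endpoints. ∎

For $E\subset Y$, write $R(E)$ for the degree of the part of $R$ supported in $E$. The next lemma allows $f(E)=\mathbf P^1$.

**Lemma 4.** *Let $E$ be a component of the complement of a skeleton of $Y$, attached at $y$ in the direction $v$. For every record $q$ at $y$,*
$$\operatorname{ord}_v\eta_{y,q}+R(E)\ge0.$$
*If $f(E)$ is an open disc and $f|_E$ is given by a series $h$, then the left side is the number of zeros of $h^{[q]}$ in $E$, and it is divisible by $\varepsilon q$.*

*Proof.* Identify $E$ with $\{|T|<1\}$, and let $y_\rho$ be the point of radius $\rho$ centred at 0. By (F5) we may regard $f|_E$ as a map to $\mathbf P^1$.

By Lemma 3 there is $\rho_0<1$ such that, for $\rho>\rho_0$, the index $q$ is a record at $y_\rho$ and
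$$\theta_q(y_\rho)=\theta_q(y)+(q-1+\operatorname{ord}_v\eta_{y,q})\log\rho.$$
Increase $\rho_0$ so that all ramification points in $E$ satisfy $|T|<\rho_0$.

Fix $\rho_1\in(\rho_0,1)\cap|k^\times|$. On $\{|T|\le\rho_1\}$ write $f=P/Q$, with $P,Q$ analytic and without common zeros. Put
$$W_i=P^{[i]}Q-PQ^{[i]}.$$
The divisor of $W_1$ is the restriction of $R$. Applying a matrix in $\mathrm{GL}_2(k)$ to $(P,Q)$ multiplies all the $W_i$ by the same constant.

Let $\rho=|\gamma|\in(\rho_0,\rho_1)$. After applying such a matrix we may assume that $f(y_\rho)$ is the Gauss point and that $|P|_\rho=|Q|_\rho=1$. At $y_\rho$ use the parameter $t=T/\gamma$, and let $s$ be the standard coordinate. Then
$$\sum_{i\ge1}\gamma^iW_iu^i=Q\,\tau_t(Q)\,F(u).$$
The series $Q\tau_t(Q)$ has coefficients of absolute value at most 1, and its constant term has absolute value 1. Hence $\rho^i|W_i|_\rho=|c_i|_{y_\rho}$ for every record $i$ at $y_\rho$. Therefore
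$$\theta_q(y_\rho)=(q-1)\log\rho+\log|W_q/W_1|_\rho,$$
and this formula does not depend on the matrix used.

Comparing slopes in the two formulas, $W_q$ has exactly $\operatorname{ord}_v\eta_{y,q}+R(E)$ zeros in $\{|T|\le\rho\}$. This proves the inequality.

If $f(E)$ is a disc, take $P=h$ and $Q=1$, so that $W_q=h^{[q]}$. Letting $\rho\to1$ gives the number of zeros. At $y_\rho$, the reduction $\tilde c_q$ is a polynomial in $\bar t$ whose degree is this number. By Lemma 2 that degree is divisible by $\varepsilon q$. ∎

## 4. A Riemann–Hurwitz inequality

For $y$ of type 2 put
$$b_N(y)=\sum_{v\text{ missing at }y}\big(N-q_N(y)-\operatorname{ord}_v\eta_{y,q_N(y)}\big).$$
This vanishes unless $y\in\partial Y$. Define
$$D_N=\deg R+(N-1)(2g_Y-2)+\sum_{y\in\partial Y}b_N(y),\tag{4}$$
$$B(f)=\sum_{j=1}^n\max\Big\{0,\Big\lfloor\frac{D_{p^j}}{\varepsilon p^j}\Big\rfloor\Big\}.\tag{5}$$

For proper curves, the usual Riemann–Hurwitz formula gives $D_N=N(2g_Y-2)-d(2g_X-2)$. This is nonnegative for $N\le d$: it is at least $\deg R$ if $g_Y\ge1$, and it equals $2d-2N$ if $g_Y=0$. So (5) agrees with (1).

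Let $\Lambda$ be a skeleton of $Y$ whose vertices are all of type 2. It need not be admissible. For $y\in\Lambda$ of type 2, each point $v\in C_y(\tilde k)$ is a direction along $\Lambda$, a missing point, or the direction of a component $E_v$ of $Y\setminus\Lambda$. Put
$$\kappa(y)=2g(y)-2+\operatorname{val}y+\#\{\text{missing points at }y\},$$
$$\mu_N(y)=\sum_{v\text{ along }\Lambda}\partial_v\theta_N+(N-1)(2g(y)-2+\operatorname{val}y)+b_N(y)+\sum_{E_v}R(E_v).$$

**Proposition 5.** *The integers $\mu_N(y)$ vanish for almost all $y$, and $\sum_y\mu_N(y)=D_N$. With $q=q_N(y)$,*
$$\mu_N(y)\ \ge\ (N-q)\kappa(y)+\sum_{E_v}\big(\operatorname{ord}_v\eta_{y,q}+R(E_v)\big),\tag{6}$$
*and every term of the last sum is nonnegative.*

*Proof.* By Lemma 3 we may subdivide $\Lambda$ so that $\theta_N$ is affine on each edge. The two outgoing slopes along an edge cancel. The first assertion then follows from (F4).

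Now sum (3) over the directions along $\Lambda$ and use (2). This gives
$$\sum_{v\text{ along }\Lambda}\partial_v\theta_N\ \ge\ -(q-1)(2g(y)-2+\operatorname{val}y)+\sum_{v\text{ missing}}\operatorname{ord}_v\eta_{y,q}+\sum_{E_v}\operatorname{ord}_v\eta_{y,q}.$$
Substituting into the definition of $\mu_N(y)$ gives (6). The nonnegativity is Lemma 4. ∎

From now on fix an admissible skeleton $S$. An *$S$-disc* is a component of $Y\setminus S$ or an open subdisc of one. Two $S$-discs are nested or disjoint. The restriction of $f$ to an $S$-disc is a finite étale map onto an open disc.

**Corollary 6.** *Let $E_1,\dots,E_m$ be pairwise disjoint $S$-discs, with $m\ge1$. Let $E_i$ be attached at $y_i$ in the direction $v_i$. If $N$ is a record at every $y_i$, then*
$$\sum_{i=1}^m\operatorname{ord}_{v_i}\eta_{y_i,N}\le D_N.$$

*Proof.* Add to $S$ the paths to the points $y_i$. These paths meet none of the discs, since the discs are disjoint. Now prune as long as possible without removing any $y_i$. We obtain a skeleton $\Lambda$ with vertices of type 2, and each $E_i$ is a component of $Y\setminus\Lambda$.

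A type 2 point $y\in\Lambda$ other than the $y_i$ either has valence at least two, or has valence one and is of positive genus or in $\partial Y$. So $\kappa(y)\ge0$. At $y_i$ we have $q_N(y_i)=N$. Thus the first term on the right of (6) is nonnegative everywhere. Sum (6) over $y$ and keep only the terms for the $E_i$. ∎

## 5. Proofs of Theorems A and C

For $y$ of type 2, *define*
$$\varphi_y(r)=\max_{N\ge1}\delta_N(y)r^N=\max_{0\le j\le n}\delta_{p^j}(y)r^{p^j}\qquad(0\le r\le1).$$
The second equality follows from Lemma 2. The next lemma shows that this is Temkin's profile function.

Call $q$ an *exponent* of $\varphi_y$ if $\varphi_y(r)=\delta_q(y)r^q$ on a nonempty open subinterval of $(0,1)$. Since $r<1$ there, every exponent is a record. Call an $S$-disc *good* if $f$ is radial on it, and *bad* otherwise.

**Lemma 7.** *Let $E$ be an $S$-disc attached at $y$ in the direction $v$. Write $f|_E$ as a finite map $h$ of open unit discs, and let $\|\cdot\|$ be the supremum norm on $E$. Then $\varphi_y(r)=\max_{i\ge1}\|h^{[i]}\|r^i$, and the following are equivalent.*

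1. *$E$ is good.*
2. *$h^{[q]}$ has no zero in $E$ for any exponent $q$ of $\varphi_y$.*
3. *$\eta_{y,q}$ does not vanish at $v$ for any exponent $q$ of $\varphi_y$.*

*If $E$ is good, its profile is $\varphi_y$. If $E$ is bad, there is a record $q=p^j$ at $y$ with $1\le j\le n$ and $\operatorname{ord}_v\eta_{y,q}\ge\varepsilon q$.*

*Proof.* For $\rho$ near 1 we have $\delta_N(y_\rho)=\max_{1\le i\le N}|h^{[i]}|_\rho\,\rho^{i-\deg h}$. By the continuity in Lemma 3, $\delta_N(y)=\max_{1\le i\le N}\|h^{[i]}\|$. This gives the formula for $\varphi_y$. It also shows that $\|h^{[q]}\|=\delta_q(y)$ for every record $q$.

For $a\in E(k)$, the image of the point with centre $a$ and radius $r$ has radius
$$\varphi_a(r)=\max_{i\ge1}|h^{[i]}(a)|r^i.$$
The disc is good if and only if $\varphi_a$ is independent of $a$ [T, Lemma 2.3.4]. Since $\sup_a\varphi_a=\varphi_y$, this means that $\varphi_a=\varphi_y$ for all $a$.

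If $\varphi_a=\varphi_y$, then every exponent $q$ of $\varphi_y$ occurs in $\varphi_a$, so $h^{[q]}(a)\ne0$. Thus (1) implies (2).

Conversely, a function without zeros on a disc has constant absolute value. So (2) gives $|h^{[q]}(a)|=\delta_q(y)$ for all $a$ and all exponents $q$. Hence $\varphi_a\ge\varphi_y$, and equality follows.

The equivalence of (2) and (3), and the last assertion, follow from Lemmas 2 and 4, because $R(E)=0$ and $\eta_{y,1}$ is constant. ∎

### Proof of Theorem A

*Step 1: disjoint bad discs.* Consider a finite family of pairwise disjoint bad discs. Assign to each an index $j$ as in Lemma 7. By Corollary 6, at most $\max\{0,\lfloor D_{p^j}/\varepsilon p^j\rfloor\}$ of them have index $j$. So the family has at most $B(f)$ members.

Choose such a family $E_1,\dots,E_m$ of maximal cardinality. No $E_i$ contains two disjoint bad discs. Hence the bad discs contained in $E_i$ form a chain.

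*Step 2: each chain determines a point of type 2.* Fix $E=E_i$, and write $f|_E$ as a map $h$ of unit discs, of degree $d_E$. Note that every subdisc of a good disc is good.

We first show that the bad discs in $E$ share a $k$-point. This is clear if $E$ is the only one. Otherwise choose a bad disc $E'\subsetneq E$. The nonzero functions among $h^{[1]},\dots,h^{[d_E]}$ have only finitely many zeros in $E'$. By Lemma 7, each bad disc in $E'$ contains one of these zeros. Since the bad discs form a chain, some zero lies in all of them.

Take the common point as the origin. The bad discs in $E$ then have the form $E(\rho)=\{|T|<\rho\}$. Let $\rho_0$ be the infimum of their radii.

We have $\rho_0>0$. Indeed, $|h'|$ is a positive constant on $E$, and $\varphi_a(r)=|h'|r$ for all $a$ and all $r<|h'|$.

Suppose that $\rho_0\notin|k^\times|$. For $\rho$ near $\rho_0$, each nonzero $h^{[i]}$ with $1\le i\le d_E$ has a constant number $l_i$ of zeros in $E(\rho)$. Moreover $|h^{[i]}|_\rho=\lambda_i\rho^{l_i}$ with $\lambda_i\in|k^\times|$. Indices $i>d_E$ never contribute to the profile, since $|h^{[d_E]}(0)|=1$. By Lemma 7, $E(\rho)$ is bad if and only if there are $q$ with $l_q>0$ and $r\in(0,\rho)$ such that
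$$\lambda_q\rho^{l_q}r^q>\lambda_i\rho^{l_i}r^i\quad\text{for all }i\ne q.$$
Eliminating $r$ turns this into a finite Boolean combination of conditions $\rho^l<\lambda$, with $l\in\mathbf Z$ and $\lambda\in|k^\times|$. Since $|k^\times|$ is divisible, each such condition has constant truth value near $\rho_0$. This contradicts the definition of $\rho_0$.

So $\rho_0\in|k^\times|$. The disc $E(\rho_0)$ is good. Indeed, given $a,b\in E(\rho_0)(k)$ and $r<\rho_0$, some good disc $E(\rho)$ with $r<\rho<\rho_0$ contains both points, so $\varphi_a(r)=\varphi_b(r)$. In particular $\rho_0<1$.

Let $z_i\in E_i$ be the point with centre 0 and radius $\rho_0$. It has type 2, and an open subdisc of $E_i$ is bad exactly when it contains $z_i$.

*Step 3: conclusion.* Put $Z=\{z_1,\dots,z_m\}$. By maximality, every bad disc meets some $E_i$. It then contains $E_i$ or is contained in $E_i$, and in both cases it contains $z_i$. Conversely, an $S$-disc containing $z_i$ is comparable with $E_i$, and so is bad.

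Thus an $S$-disc is bad if and only if it meets $Z$. By Lemma 7, the profile of a good disc depends only on its point of attachment. This proves (1), and Lemma 7 gives (2).

Finally, let $S=\Gamma_Y$ for a skeleton of $f$. A larger skeleton $(\Gamma_Y',\Gamma'_X)$ of $f$ is radializing if and only if $f(Z)\subset\Gamma_X'$. The union of $\Gamma_X$ with the paths to the points of $f(Z)$ is a skeleton. So is its preimage, since the preimage of an open subdisc under a finite map of discs is a disjoint union of open discs. This pair is the smallest radializing enlargement. ∎

### Proof of Theorem C

The formula for the profile has been proved.

Cut off the type 1 ends of $S$ at type 2 points, obtaining a skeleton $\Lambda$. We can do this so that any given finite set of ordinary points of $S$ stays ordinary in $\Lambda$. At such a point $y$ of type 2 we have $\kappa(y)=0$ and $R(E_v)=0$ for all $E_v$. By (6),
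$$\mu_N(y)=\sum_{v\text{ along }\Lambda}\partial_v\theta_N\ge0.$$
This is convexity. If $y$ is a break, then $\mu_N(y)\ge1$, because slopes are integers.

At an end of $\Lambda$ we have $\kappa\ge-1$, so $\mu_N\ge-(N-1)$. At all other points $\mu_N\ge0$. Since $\sum\mu_N=D_N$, there are at most $D_N+(N-1)\ell$ ordinary breaks.

Now let $Y$ be proper, and choose $x_0\in X$ of type 2. Prune a skeleton containing $\operatorname{supp}R\cup f^{-1}(x_0)$ until every end lies in this set or has positive genus. The result is admissible by (F5). By Theorem A it has a radializing enlargement with
$$\ell\le\deg R+d+g_Y+B(f)=O(d+g_Y\log d)$$
ends. Its non-ordinary points cut it into $O(\ell+g_Y)$ edges.

Subdivide at the breaks of $\theta_p,\dots,\theta_{p^n}$. Since $\sum_{j=1}^np^j\le2d$, this adds $O(d^2+g_Yd\log d)$ points. On each resulting edge, $\log\delta_{p^j}=\theta_{p^j}-\theta_{p^n}$ is affine. ∎

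## 6. Sharpness: proof of Theorem B

Suppose that $Y$ has a smooth proper model $\mathcal Y$ with special fibre $C$, and that $f\colon Y\to\mathbf P^1$ extends to a finite map $\mathcal Y\to\mathbf P^1_{k^\circ}$ with reduction $\bar f$. Let $y$ be the unique point over the Gauss point $x$. Each residue disc of $Y$ maps finitely onto a residue disc. So the tree spanned by $x$ and the branch points, together with its preimage, is a skeleton of $f$.

Call $v\in C(\tilde k)$ *special* if no branch point reduces to $\bar f(v)$ and $\eta_{y,q}$ vanishes at $v$ for some exponent $q$ of $\varphi_y$. By Theorem A, a special point forces a new end in the residue disc of $\bar f(v)$. So **$f$ is extremal if it has $B(f)$ special points with distinct images.**

### 6.1. A general construction

Let $C$ have genus $g$. Let $\mathcal L$ be a line bundle of degree $e$ on $\mathcal Y$, with reduction $L$. Let $U_n,V_n$ be sections of $\mathcal L$ whose reductions have no common zero and define a separable map $\psi=\bar U_n/\bar V_n\colon C\to\mathbf P^1$. Put $\nu_j=p^{n-j}$. For $0\le j<n$, let $U_j,V_j$ be sections of $\mathcal L^{\nu_j}$.

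Choose $r_1<\dots<r_n<1$ in $|k^\times|$. Choose $\lambda_j\in k$ with
$$\lambda_n=1,\qquad|\lambda_{j-1}|=|\lambda_j|\,r_j^{\,p^j-p^{j-1}}.$$
Taking the $r_j$ near 1, we may assume $|\lambda_0|>|p|$. Set
$$P=\sum_{j=0}^n\lambda_jU_j^{p^j},\qquad Q=\sum_{j=0}^n\lambda_jV_j^{p^j},\qquad f=P/Q.$$
Then $f$ extends to a finite map of models, of degree $d=ep^n$, with $\bar f=\psi^{p^n}$.

In a local trivialization of $L$, put
$$\omega_j=\bar V_n^{\nu_j}\,d\bar U_j-\bar U_n^{\nu_j}\,d\bar V_j.$$
This defines a global section of $\Omega_C\otimes L^{2\nu_j}$. For $j<n$ this holds because $p\mid\nu_j$, and for $j=n$ it is the Wronskian of $\psi$. The bundle has degree $2g-2+2d/p^j$.

**Lemma 8.** *Suppose that all $\omega_j$ are nonzero. Then the exponents of $\varphi_y$ are $1,p,\dots,p^n$, the divisor $R$ specializes to $\operatorname{div}\omega_0$, and*
$$\operatorname{div}\eta_{y,p^j}=p^j\operatorname{div}\omega_j-\operatorname{div}\omega_0.$$

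*Proof.* Trivialize $\mathcal L$ at $y$ by $V_n$, so that $\bar Q=1$ and $\bar P=\psi^{p^n}$. For $|a|_y\le1$,
$$\tau_t(a^{p^l})\equiv\sum_i(\partial^{[i]}a)^{p^l}u^{ip^l}\pmod p.$$
Let $q=p^j$. Since $|p|<|\lambda_0|<\dots<|\lambda_n|$, the derivatives $\partial^{[i]}P$ and $\partial^{[i]}Q$ have absolute value less than $|\lambda_j|$ for $0<i<q$. The elements $\lambda_j^{-1}\partial^{[q]}P$ and $\lambda_j^{-1}\partial^{[q]}Q$ have residues $(d\bar U_j/d\bar t)^q$ and $(d\bar V_j/d\bar t)^q$.

Now use the identity $Q\tau_t(Q)F=\tau_t(P)Q-P\tau_t(Q)$. It gives $|c_i|<|\lambda_j|$ for $i<q$, and
$$\overline{c_q/\lambda_j}=(\omega_j/d\bar t)^q.$$
Thus the records are the $p^j$, with $\delta_{p^j}(y)=|\lambda_j|$ and $\eta_{y,p^j}=\omega_j^{p^j}/\omega_0$. The function $\varphi_y$ has its breaks at $r_1,\dots,r_n$, so every $p^j$ is an exponent.

Finally, $\lambda_0^{-1}(Q\,dP-P\,dQ)$ is a section over $\mathcal Y$ that reduces to $\omega_0$. Its divisor on the generic fibre is $R$. ∎

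### 6.2. Odd $p$: parts (2) and (3)

Let $p$ be odd, and assume the following.

* (a) Every fibre of $\psi$ has at least $e-1$ points.
* (b) The reductions of the sections of $\mathcal L$ form a very ample linear system.

By (a), $\omega_n$ has simple zeros, lying in distinct fibres of $\psi$.

Let $j<n$. Then $\nu_j\ge3$, and a subscheme of length at most 4 in projective space imposes independent conditions on forms of degree at least 3. By (b), we can therefore prescribe $\bar U_j$ and $\bar V_j$ freely on any effective divisor of degree at most 4.

The section $\omega_j$ depends linearly on $(\bar U_j,\bar V_j)$, and $\bar U_n,\bar V_n$ have no common zero. Hence:

* vanishing of $\omega_j$ at a given point is one linear condition;
* vanishing to order two at a given point is two conditions, since $p\neq2$;
* vanishing at two given distinct points of a fibre of $\psi$ is two conditions.

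The points, and the pairs of points in a common fibre, move in families of dimension at most one. So a general $\omega_j$ has simple zeros in distinct fibres of $\psi$, and these zeros avoid any given finite set of fibres.

Choose $\omega_{n-1},\dots,\omega_0$ successively in this way. Then all zeros of $\omega_0,\dots,\omega_n$ are simple and have distinct images under $\bar f$. By Lemma 8, the zeros of $\omega_1,\dots,\omega_n$ are special. Their number is
$$\sum_{j=1}^n\big(2g-2+2d/p^j\big).$$

The inseparable degree at $y$ is $p^n$. By (a), every residue disc maps with degree at most $2p^n<p^{n+1}$. So $n(f)=n$, the displayed number is $B(f)$, and $f$ is extremal.

It remains to find data satisfying (a) and (b).

*Part (2).* Let $e\ge2g+3$, and take any $\mathcal L$ of degree $e$. By Riemann–Roch, $L$ is very ample and its sections can be prescribed on any effective divisor of degree at most 4. They lift to $\mathcal L$ because $H^1(C,L)=0$.

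Consider a pair of sections of $L$. The existence of a nontrivial combination vanishing on a given divisor $3v$ is a condition of codimension 2. For a given divisor $2v+2v'$ it has codimension 3. These divisors move in families of dimension 1 and 2 respectively. So a general pair has no common zero and satisfies (a). The map $\psi$ is separable, since its ramification indices are at most $2<p$. For $g=0$ and $e\le2$, take $\psi=t^e$.

The case $g=0$, $e=1$ proves part (1) for odd $p$.

*Part (3).* Fix a point $O\in\mathbf P^2(\tilde k)$. A general plane curve $C$ of degree $e\ge3$ is smooth and avoids $O$. Contact of order three with a line through $O$ at a given point is three linear conditions, and such data form a family of dimension 2. Tangency at two given points of a line through $O$ is four conditions, in a family of dimension 3. So projection from $O$ satisfies (a) for general $C$. Lift the equation of $C$ and take $\mathcal L=\mathcal O(1)$.

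For $e=p^n$ we get $d=p^{2n}$ and $g=(e-1)(e-2)/2\sim d/2$. The number of new ends is at least $n(2g-2)=(g-1)\log_pd$. As $n\to\infty$, this is not $O(g+d)$.

### 6.3. Part (1) for $p=2$

*Case $\operatorname{char}k=2$.* Use §6.1 with $C=\mathbf P^1$, $e=1$ and $\psi=t$. For $j<n$ we have $\omega_j=(a'-t^{\nu_j}b')\,dt$, where $a$ and $b$ are arbitrary polynomials of degree at most $\nu_j$. The coefficient of $dt$ is thus an arbitrary polynomial of degree at most $\nu_j-1$ in the variable $t^2$.

Choose it with $\nu_j-1$ distinct roots, the sets of roots being disjoint for different $j$. By Lemma 8 there are $\sum_{j=1}^n(\nu_j-1)=B(f)$ special points. Their images are distinct because $\bar f$ is bijective.

*Case $\operatorname{char}k=0$.* This construction works for every $p$. Let $d=p^n$, let $U,V\in k^\circ[t]$ have degree at most $d-2$, and put
$$P=t^d+d\int_0^tU,\qquad Q=1+d\int_0^tV,\qquad f=P/Q.$$
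Since $|d/i|<1$ for $0<i<d$, we have $\bar f=t^d$.

Put $w=f'/d$. At the Gauss point $y$,
$$\bar w=\bar U+t^{d-1}-t^d\bar V=\sum_{l=0}^{2d-2}w_lt^l,$$
where $w_{d-1}=1$ and the other coefficients are arbitrary. We have $c_i=(d/i)\,\partial^{[i-1]}w$, so $|c_i|_y\le|d/i|$.

Let $q=p^j$ with $0\le j\le n$. By Lucas's theorem, $(q/d)c_q$ has residue
$$G_j(t)=\sum_{i=0}^{2d/q-2}w_{iq+q-1}\,t^{iq}.$$
This is nonzero because $w_{d-1}=1$. So the records are the $p^j$, with
$$\delta_{p^j}(y)=|p|^{n-j},\qquad\eta_{y,p^j}=(G_j/G_0)\,(dt)^{\otimes(p^j-1)}.$$
The numbers $|p|^{1/(p^j-p^{j-1})}$ increase strictly with $j$, so every $p^j$ is an exponent of $\varphi_y$.

For general $w_l$, the polynomial $G_j$ has $2d/p^j-2$ distinct roots. The $G_j$ are also pairwise coprime for general $w_l$, because for $j<n$ the constant term of $G_j$ is a free coefficient that does not occur in any $G_l$ with $l>j$. The divisor $R$ specializes to the roots of $G_0$. So there are $\sum_{j=1}^n(2d/p^j-2)=B(f)$ special points with distinct images.

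Every separable rational function of degree $p^n$ has $n(f)\le n$, and the terms of (1) are nonnegative. So these examples give the maximum stated in part (1).

### 6.4. Arbitrary targets: part (4)

Fix a generically étale map $X\to\mathbf P^1$, of degree $m$. It splits over some open disc.

Let $f_0\colon Y_0\to\mathbf P^1$ be an example from part (3), of degree $d=ep^n$, with ramification divisor $R_0$. Choose a residue disc of $\mathbf P^1$ other than the $B(f_0)$ residue discs that contain new ends. Inside it choose a closed disc $\Delta$ such that $f_0$ splits over a neighbourhood of $\Delta$. After a Möbius transformation, our fixed map becomes a map $\pi\colon X\to\mathbf P^1$ that splits over the open disc $\mathbf P^1\setminus\Delta$.

Let $Y=Y_0\times_{\mathbf P^1}X$, with projection $f\colon Y\to X$. The curve $Y$ is smooth because the two branch loci are disjoint. It consists of $m$ copies of the connected space $Y_0\setminus f_0^{-1}(\Delta)$ and $d$ copies of the connected space $\pi^{-1}(\Delta)$. Each copy of the first is adjacent to each copy of the second, so $Y$ is connected.

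The map $f$ splits over $\pi^{-1}(\Delta)$. Over each of the $m$ remaining discs it is a copy of $f_0$. Hence $n(f)=n$ and $\deg R=m\deg R_0$.

Take a skeleton of $f$ containing the $m$ copies of the Gauss point. Remove from it the parts lying in the $mB(f_0)$ copies of the distinguished residue discs and in their preimages. These preimages are unions of open discs without ramification points, so the result is still a skeleton of $f$. It needs at least $mB(f_0)$ new ends in $X$.

Now let $e\to\infty$, with $X$, $m$ and $n$ fixed. Then $\deg R_0\sim e^2$ and $d=O(e)$. By (1) and the Riemann–Hurwitz formula, both $mB(f_0)$ and $B(f)$ equal $nm\deg R_0+O(d)$. Their ratio tends to 1. This proves part (4) and completes the proof of Theorem B. ∎
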